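\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb}

\title{{\bf The logarithmic formal Taylor theorem\\
as a case of the binomial theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{rema}{Remark}[section]
\newtheorem{theo}[rema]{Theorem}
\newtheorem{lemma}[rema]{Lemma}
\newtheorem{nota}[rema]{Notation}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\pf}{\noindent{\it Proof}\hspace{2ex}}
\newcommand{\epfv}{\hspace{1em}$\square$\vspace{1em}}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the logarithmic formal Taylor theorem of
Huang, Lepowsky and Zhang, for vector-valued series with arbitrary
complex powers of $x$ and $\log x$ and with no restriction on the
support. The proof is the usual calculation for $x^n$, carried out
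with the operator $n+\partial/\partial(\log x)$ in place of the
number $n$.
\end{abstract}

\vspace{2em}

This paper concerns Theorem 3.6 of \cite{HLZ}, the theorem on which
Huang, Lepowsky and Zhang base their logarithmic formal calculus. It
says that $e^{y\frac{d}{dx}}$ and $e^{yx\frac{d}{dx}}$ act on all
formal series in $x$ and $\log x$ as the substitutions $x\mapsto x+y$
and $x\mapsto xe^y$. The earlier proofs, in \cite{HLZ} and in
Robinson's papers \cite{R1} and \cite{R2}, separate the powers of $x$
from the powers of $\log x$, and then need an analytic argument or an
interpolation in the exponent to handle $(\log x)^m$ for complex $m$.
Here the logarithmic variable is absorbed into the coefficient space
instead, and both formulas come from one calculation. We keep the
definitions of \cite{HLZ} and use no result from that paper or from
the other references.

\paragraph{Acknowledgments}
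The ingredients below are classical, and only their arrangement into
a proof of this theorem is offered as new. The rule
$x^k(d/dx)^k=\theta(\theta-1)\cdots(\theta-k+1)$ for $\theta=x\,d/dx$
belongs to Boole's operational calculus \cite{Bo}. Treating
logarithms as a perturbation of the exponent is the idea of the
Frobenius method \cite{Fr}. Binomial series in $\theta$ also serve as
Taylor series for logarithmic connections, as in Kato's work
\cite{K}. The splitting of $d/dx$ into two partial derivatives
already occurs in \cite{HLZ}, and Bakalov uses it systematically in
\cite{Ba}.

\section{Logarithmic formal series, the binomial series and Taylor's
theorem}

In this section we recall the setting, state and prove the theorem,
and then compare the proof with the earlier ones. The use of $\log x$
as an independent formal variable in the study of intertwining
operators is due to Milas \cite{Mi}; the generality considered here is
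that of \cite{HLZ}.

Let $\W$ be a complex vector space and let $\N=\{0,1,2,\dots\}$. Let
$x$, $\log x$ and $y$ be independent commuting formal variables. The
space $\W\{x,\log x\}$ consists of all formal sums
\begin{equation}\label{f}
f(x)=\sum_{n,m\in\C}w_{n,m}x^n(\log x)^m,\qquad w_{n,m}\in\W,
\end{equation}
and the formal derivative on it is defined by
\begin{equation}\label{ddx}
\frac{d}{dx}f(x)=\sum_{n,m\in\C}
\bigl(nw_{n,m}+(m+1)w_{n,m+1}\bigr)x^{n-1}(\log x)^m.
\end{equation}
Exponentials always denote formal exponential series. We write
\[
\log(1+s)=\sum_{i\geq1}\frac{(-1)^{i-1}}{i}s^i,
\qquad
\binom{a}{k}=\frac{a(a-1)\cdots(a-k+1)}{k!},
\]
where $k\in\N$ and $a$ is a number or, more generally, an element of
a commutative unital $\C$-algebra.

\begin{nota}\label{subs}{\rm
For $f(x)$ as in (\ref{f}), the two substitutions are defined in
\cite{HLZ} by
\begin{align}
f(x+y)&=\sum_{n,m\in\C}w_{n,m}(x+y)^n
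\Bigl(\log x+\log\Bigl(1+\frac yx\Bigr)\Bigr)^m,\label{def1}\\
f(xe^y)&=\sum_{n,m\in\C}w_{n,m}x^ne^{ny}(\log x+y)^m.\label{def2}
\end{align}
Here the complex powers of binomials stand for the expansions
\begin{equation}\label{conv}
(x+y)^n=x^n\sum_{k\in\N}\binom nk\Bigl(\frac yx\Bigr)^k,
\qquad
(\log x+t)^m=\sum_{j\in\N}\binom mj(\log x)^{m-j}t^j.
\end{equation}}
\end{nota}

\begin{rema}\label{exist}{\rm
In the $(n,m)$-term of (\ref{def1}), the coefficient of $y^k$ involves
only the monomials $x^{n-k}(\log x)^{m-j}$ with $j=0,\dots,k$. In the
$(n,m)$-term of (\ref{def2}), it involves only $x^{n}(\log x)^{m-j}$
with $j=0,\dots,k$. So at most $k+1$ terms contribute to a given
monomial of degree $k$ in $y$. Both sums therefore exist in
$\W\{x,\log x\}[[y]]$, and their terms may be grouped as we please.}
\end{rema}

The following is Theorem 3.6 of \cite{HLZ}. For series not involving
$\log x$ it is contained in Proposition 8.3.1 of \cite{FLM}.

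\begin{theo}\label{main}
Every $f(x)\in\W\{x,\log x\}$ satisfies
\begin{align}
e^{y\frac{d}{dx}}f(x)&=f(x+y),\label{taylor}\\
e^{yx\frac{d}{dx}}f(x)&=f(xe^y).\label{dilation}
\end{align}
\end{theo}

The one auxiliary fact is Newton's binomial theorem, whose standard
proof we include.

\begin{lemma}\label{newton}
If $a$ is an element of a commutative unital $\C$-algebra $R$, then in
$R[[s]]$,
\[
e^{a\log(1+s)}=\sum_{k\in\N}\binom ak s^k.
\]
\end{lemma}
\pf Let $E=\sum_k E_ks^k$ be the left-hand side. The derivative of
$\log(1+s)$ is $(1+s)^{-1}$, so $(1+s)\,dE/ds=aE$. That is,
$(k+1)E_{k+1}=(a-k)E_k$. Since $E_0=1$, we get $E_k=\binom ak$. \epfv

\noindent{\it Proof of Theorem \ref{main}}\hspace{2ex}
Let $\U=\W\{\log x\}$ be the space of all formal sums
$\sum_{m\in\C}w_m(\log x)^m$ with $w_m\in\W$, and define the linear
operator $\partial$ on $\U$ by
\[
\partial\sum_{m}w_m(\log x)^m=\sum_{m}mw_m(\log x)^{m-1}.
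\]
Write $f(x)=\sum_nx^ng_n$ with $g_n\in\U$. Then (\ref{ddx}) reads
\begin{equation}\label{key}
\frac{d}{dx}\sum_nx^ng_n=\sum_nx^{n-1}(n+\partial)g_n.
\end{equation}
By (\ref{key}) and Remark \ref{exist}, the coefficient of $x^py^k$ on
each side of (\ref{taylor}) depends only on $g_{p+k}$, and on each
side of (\ref{dilation}) only on $g_p$. So we may assume that
$f(x)=x^ng$, where $g=\sum_mw_m(\log x)^m$. Put $T=n+\partial$.

We compute in $\U[[s]]$, a module for the commutative ring
$\C[\partial][[s]]$. Since
$\partial^jg/j!=\sum_m\binom mjw_m(\log x)^{m-j}$, the convention
(\ref{conv}) gives
\begin{equation}\label{shift}
e^{tT}g=e^{nt}e^{t\partial}g=e^{nt}\sum_mw_m(\log x+t)^m
\qquad\mbox{for all }t\in s\C[[s]].
\end{equation}
Iterating (\ref{key}), we have
\[
\Bigl(x\frac{d}{dx}\Bigr)^kf(x)=x^nT^kg,
\qquad
\Bigl(\frac{d}{dx}\Bigr)^kf(x)=x^{n-k}T(T-1)\cdots(T-k+1)g.
\]
The first of these formulas, with (\ref{shift}) for $t=s=y$, gives
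\[
e^{yx\frac{d}{dx}}f(x)=x^ne^{yT}g=f(xe^y).
\]
Now take $s=y/x$ and $t=\log(1+s)$. The second formula, Lemma
\ref{newton} for $a=T\in\C[\partial]$, and (\ref{shift}) give, in that
order,
\[
e^{y\frac{d}{dx}}f(x)=x^n\sum_{k\in\N}\binom Tk s^kg
=x^ne^{tT}g=x^ne^{nt}\sum_mw_m(\log x+t)^m.
\]
This is $f(x+y)$, because $x^ne^{nt}=(x+y)^n$ by Lemma \ref{newton}
for $a=n$. \epfv

\begin{rema}{\rm
Two proofs of (\ref{taylor}) are given in \cite{HLZ}. Both first
reduce to $(\log x)^m$, using rules for infinite sums and for products
of formal series. One then compares two convergent expansions of
$(\log(z+z_1))^m$. The other expands the powers of a sum of two
noncommuting operators, and deduces the resulting combinatorial
identity from the case $m\in\N$.

The shortest earlier proof known to us is Robinson's streamlining of
the second of these, in Section 2 of \cite{R1}. It is written for
finite sums with scalar coefficients, so a passage to infinite sums
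must be added to reach Theorem \ref{main}. It proceeds as follows:
\begin{enumerate}
\item Prove from the Leibniz rule that $e^{y\frac{d}{dx}}$ preserves
products, and so treat $x^n$ and $(\log x)^m$ separately.
\item Settle the case of $x^n$ by the binomial series.
\item Check that for $(\log x)^m$ the coefficients on both sides are
polynomials in $m$, and interpolate from the positive integers.
\item Use multiplicativity again to reach $m=1$, and sum the
derivatives of $\log x$.
\end{enumerate}
The proof above is the second step alone, with $T$ as the exponent,
and it yields (\ref{dilation}) along the way. It never multiplies two
logarithmic series and never specializes $m$, and all the powers of
$\log x$ are handled at once.

In Section 3 of \cite{R1}, Robinson also proposes taking
(\ref{taylor}) as the definition of $f(x+y)$. The content of the
theorem then moves to the expansion (\ref{def1}), which is computed by
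interpolation in \cite{R2}. There are also Taylor theorems for
logarithmic transseries and their relatives (see Section 8 of
\cite{DHK}, and \cite{BM}), but these concern series with well-based
support.}
\end{rema}

\begin{rema}{\rm
The combinatorial identity (3.17) of \cite{HLZ} is recovered from the
three-line proof of Lemma \ref{newton}. Take $R=\C[a]$ and
$1\leq j\leq k$, compare the coefficients of $a^js^k$, and multiply by
$(-1)^{k-j}j!$. The result is
\[
\sum_{\substack{i_1+\cdots+i_j=k\\ i_1,\dots,i_j\geq1}}
\frac1{i_1\cdots i_j}
=\frac{j!}{k!}\sum_{0<t_1<\cdots<t_{k-j}<k}t_1\cdots t_{k-j}.
\]
As \cite{R1} notes, this is a classical identity for Stirling numbers
of the first kind.}
\end{rema}

\begin{rema}{\rm
The same proof exponentiates $x^{r+1}\frac{d}{dx}$ for any $r\in\C$.
Let $t=\sum_{i\geq1}r^{i-1}s^i/i$. Since $(1-rs)\,dt/ds=1$, the
recursion in the proof of Lemma \ref{newton} becomes
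$(k+1)E_{k+1}=(a+kr)E_k$ for $E=e^{at}$. On the other hand, by
(\ref{key}),
\[
\Bigl(x^{r+1}\frac{d}{dx}\Bigr)^k(x^ng)
=x^{n+kr}\,T(T+r)\cdots(T+(k-1)r)g.
\]
So with $s=yx^r$, formula (\ref{shift}) gives
\[
e^{yx^{r+1}\frac{d}{dx}}f(x)
=\sum_{n,m\in\C}w_{n,m}x^ne^{nt}(\log x+t)^m,
\]
where the coefficient of $x^py^k$ on each side depends only on
$g_{p-kr}$. The cases $r=-1$ and $r=0$ are Theorem \ref{main}. The
case $r=1$ is the substitution $x\mapsto x(1-yx)^{-1}$, which appears
in \cite{HLZ} when a logarithmic intertwining operator is conjugated
by $e^{yL(1)}$.}
\end{rema}

\end{document}
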